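\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\rs}{\mathord{\restriction}}
\newcommand{\std}{\operatorname{std}}
\newcommand{\A}{\mathfrak A}
\title{Morley's theorem can fail for ordered graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An \emph{Erd\H os--Rado class} is a class of index structures over which Ehrenfeucht--Mostowski models can be built while omitting types. By a theorem of Shelah, the ordered graphs consistently form such a class. We prove that they do not if $V=L$ and there is no inaccessible cardinal. It follows that the Ne\v set\v ril--R\"odl theorem with infinitely many colors can fail for a countable target.
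\end{abstract}

\maketitle

\section{Introduction}

Ehrenfeucht--Mostowski models are the usual means of transferring the complexity of an index structure to the models of a theory. For the order property the index structures are linear orders, and for the independence property they are ordered graphs. In first order logic, indiscernibles of the first kind come from Ramsey's theorem and those of the second kind from the theorem of Ne\v set\v ril and R\"odl \cite{NR} and Abramson and Harrington \cite{AH}. In infinitary logic the indiscernibles must also omit types. Morley \cite{Morley} achieved this for linear orders by means of the Erd\H os--Rado theorem. Whether the same can be done in ZFC for ordered graphs has remained open.

Shelah \cite[\S1]{ShE59} set up a general framework for such questions, and Boney \cite{Boney} named the classes that satisfy Morley's theorem \emph{Erd\H os--Rado classes}. What is known about ordered graphs is summarized in \cite[Example 3.23]{Boney}. Shelah \cite{Sh289} forced an Erd\H os--Rado theorem for graphs, so a positive answer is consistent. Hajnal and Komj\'ath \cite{HK} showed that this partition theorem can fail (see also \cite{Kom}). Their counterexample is an uncountable graph, whereas Morley's construction needs only finite homogeneous pieces, so it leaves the question undecided.

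We show that a negative answer is consistent as well. Suppose that $V=L$ and there is no inaccessible cardinal. Theorem~\ref{main} provides finite ordered graphs $A$ and $B_t$ $(t<\omega_1)$ such that the copies of $A$ in any ordered graph can be colored by $\omega_1$ with no copy of any $B_t$ entirely of color $t$. After collapsing $\omega_1$, countably many colors suffice. Hence the ordered graphs need not be an Erd\H os--Rado class (Corollary~\ref{ER}), and the countable random graph need not have an induced Ramsey graph for colorings of the copies of $A$ (Corollary~\ref{Rado}).

The proof starts from graph-indexed indiscernibles in a model of $V=L$ and produces an infinite descending sequence of ordinals. Indiscernibles often yield such sequences if one may use a new parameter at each step. The point here is that every ordinal in the sequence is definable from the same sixteen indiscernibles. Our tools are adapted from familiar ones. Truncated hulls and least parameters come from Silver's proof of Jensen's $\square$, and the comparison of a collapsed hull with the level at which an ordinal becomes singular comes from the constructions of $\diamondsuit^+$ and Kurepa trees in $L$; see \cite{Devlin}. The walks of Section~\ref{frames} are analogous to Todor\v cevi\'c's walks on ordinals \cite{Tod}.

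Our graph $A$ is large, and we do not know how small it can be made. When $A$ is an edge there are ZFC theorems for countable targets with finitely many colors \cite{EHP} and for finite targets with infinitely many colors \cite{Hajnal}. The case of an edge, a countable target and countably many colors \cite[Question 4.15]{Reiher} is not settled here.

\section{Frames and walks}\label{frames}

Until the end of the proof of Theorem~\ref{main} we assume $V=L$. This section collects the fine structure we need, all of which is derived from a Silver machine. This is a structure $M=(\mathrm{On},<,h_n)_{n<\omega}$ in which each $h_n$ is a finitary partial function. The structure $M^\sigma$ has universe $\sigma$ and retains an equation $h_n(\bar\alpha)=\beta$ when $\bar\alpha,\beta<\sigma$. We write $M^\sigma[X]$ for its substructure generated by $X\cap\sigma$.

\begin{fact}[Silver; see {\cite[Chapter IX]{Devlin}}]\label{machine}
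There is a machine with the following properties.
\begin{enumerate}
\item Every substructure of $M^\sigma$ is isomorphic to some $M^{\bar\sigma}$.
\item For each $\sigma$ there is a finite $H\subseteq\sigma$ such that $M^{\sigma+1}[X]\subseteq M^\sigma[X\cup H]\cup\{\sigma\}$ for all $X$.
\item There are terms $t_\psi$, one for each $\in$-formula $\psi$, and ordinals $\ell(\gamma)\in(\gamma,|\gamma|^+)$, one for each infinite $\gamma$, with the following property. If $\bar\alpha<\gamma$ and $\beta$ is the unique ordinal with $L_\gamma\models\psi(\beta,\bar\alpha)$, then $t_\psi(\gamma,\bar\alpha)=\beta$ in $M^{\ell(\gamma)}$.
\end{enumerate}
\end{fact}

Clause (3) is the Skolem property in the uniform form that the construction gives. The term $t_\psi$ uses the pairing functions to build the relevant formula of the ramified language from $\gamma$ and $\bar\alpha$, applies the machine's Skolem function, and decodes the result.

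We well-order the finite sets of ordinals by the largest element of the symmetric difference, and we identify such a set with its increasing enumeration.

\begin{defn}
A \emph{frame} is a pair $F=(\sigma,p)$, where the \emph{length} $\sigma$ is an ordinal and the \emph{parameter} $p$ is a finite sequence from $\sigma$. Put $F[X]=M^\sigma[X\cup p]$. An equation \emph{holds in $F$} if its arguments are below $\sigma$ and it holds in $M^\sigma$. For $s\le\sigma$, the \emph{truncation} $F\rs s$ has length $s$ and retains the entries of $p$ below $s$.

For an ordinal $\delta$, the frame $F^\delta$ consists of the order type of $F[\delta]$ and the image of $p$ under the collapse. We write $F\equiv_\delta G$ if $F^\delta=G^\delta$. The relations $\le_\delta$, $<_\delta$ and $\approx_\delta$ compare only the lengths of $F^\delta$ and $G^\delta$. Finally, $\std_\delta(F)$ is the least finite set $q$ with $(\sigma,q)[\delta]=F[\delta]$.
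\end{defn}

If $F\approx_\delta G$, there is a unique isomorphism $F[\delta]\to G[\delta]$. It fixes the ordinals below $\delta$ and sends $\std_\delta(F)$ to $\std_\delta(G)$. Note also that $F\equiv_\delta G$ implies $F\equiv_{\delta'}G$ for $\delta'<\delta$.

\begin{lemma}\label{ref}
If $m>\omega$ is an ordinal that is not an inaccessible cardinal, there is a frame $R_m$ such that $R_m\le_m F$ implies $m\in F[m]$.
\end{lemma}

\begin{proof}
If $m$ is a successor cardinal, put $\gamma=m$. Otherwise choose a limit $\gamma\in(m,|m|^+)$ such that $m$ is a successor ordinal or is singular in $L_\gamma$. Choose a limit $\gamma'<|m|^+$ such that $L_{\gamma'}$ contains a map from $m$ onto $\ell(\gamma)+1$, and let $R_m=(\ell(\gamma'),\langle\gamma',m,\ell(\gamma)\rangle)$. Then $\ell(\gamma)+1\subseteq R_m[m]$.

Suppose $R_m\le_mF$, and let $f$ be the inverse of the collapse of $F[m]$. It is the identity below $m$. Applying Fact~\ref{machine}(3) to truth values, we see that $L_\gamma\models\psi(\bar\alpha)$ if and only if $L_{f(\gamma)}\models\psi(f(\bar\alpha))$. If $m=\kappa^+$, then $\kappa$ is the largest cardinal of $L_{f(m)}$, so $f(m)=m$. In the other cases the predecessor of $m$, or the least cofinal map from a given smaller ordinal into $m$, plays the same role for $f(m)$. Again $f(m)=m$.
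\end{proof}

\begin{lemma}\label{succ}
If $U<_\delta F$, then the least $s$ with $U<_\delta F\rs s$ is a successor $e+1$, and $e\in(F\rs(e+1))[\delta]$.
\end{lemma}

\begin{proof}
Lift the length and parameter of $U^\delta$ through the inverse collapse of $(F\rs s)[\delta]$. This gives a frame $(\sigma',p')\equiv_\delta U$ with $\sigma'$ and $p'$ in $(F\rs s)[\delta]$. If $s$ were a limit, they would lie in $(F\rs s')[\delta]$ for some $s'<s$. That hull would contain $(\sigma',p')[\delta]\cup\{\sigma'\}$, contrary to the choice of $s$. So $s=e+1$. If $e$ were not in the hull, the hulls at $e$ and $e+1$ would be equal.
\end{proof}

Suppose $e\in(F\rs(e+1))[\delta]$. Apply Fact~\ref{machine}(2) in the collapse of this hull and lift the result. We obtain a finite subset $H\subseteq e$ of the hull such that
\begin{equation}\label{fin}
(F\rs(e+1))[\delta']\subseteq(F\rs e)[\delta'\cup H]\cup\{e\}\quad\text{for all }\delta'\le\delta.
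\end{equation}
Thus there is a least $q$ with $(e,q)[\delta]=(F\rs(e+1))[\delta]\setminus\{e\}$. We call $(e,q)$ the \emph{reduct of $F$ at $e$}, at level $\delta$.

\begin{defn}
Let $U\le_\delta F$. The \emph{walk from $F$ to $U$ at level $\delta$} begins with $F_0=F$. If $F_n\approx_\delta U$, it stops. Otherwise its \emph{entry} $e_n$ is the least $e$ with $U<_\delta F_n\rs(e+1)$, and $F_{n+1}$ is the reduct of $F_n$ at $e_n$.
\end{defn}

We have $U\le_\delta F_{n+1}$ and the lengths decrease, so every walk stops. Walks are preserved by the isomorphisms witnessing $\equiv_\delta$. If $U<_\delta F\rs s$, the walks from $F$ and from $F\rs s$ differ only in their first frame.

Call a partial function of $\delta$ \emph{steady} if, for every limit $\delta$ in its domain, it is defined and constant on some interval $[\delta_0,\delta]$ with $\delta_0<\delta$.

\begin{lemma}\label{steady}
For fixed $F$, $U$ and $e$, the following are steady functions of $\delta$:
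\begin{enumerate}
\item the truth values of $U\le_\delta F$ and $U<_\delta F$;
\item $\std_\delta(F)$, and the reduct of $F$ at $e$;
\item the image in $F[\delta]$ of the parameter of $U$, when $U\approx_\delta F$;
\item the walk from $F$ to $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $U\le_\delta F$. Lift $U^\delta$ to $(\sigma',p')\equiv_\delta U$ as before, taking $\sigma'$ to be the length of $F$ if $U\approx_\delta F$. For all large $\delta'<\delta$ the hull $F[\delta']$ contains $p'$, and also $\sigma'$ if the inequality is strict. This proves (1). If $U\approx_\delta F$, then $p'$ and the parameter of $F$ generate each other over some $\delta_0<\delta$, which gives (3).

Likewise the set $q$ chosen in (2) generates the required hull at all large $\delta'<\delta$; for the reduct, use \eqref{fin}. A smaller set that did so at $\delta'$ would generate $q$, and hence would do so at $\delta$. Finally, each step of a walk is determined by two comparisons and a reduct, so (4) follows.
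\end{proof}

\section{Indiscernible arrays}

We now study walks inside a model generated by indiscernibles. Let $\lambda$ be an infinite cardinal with no inaccessible cardinal $\le\lambda$, and let $Y$ be a graph whose vertices lie in $\lambda$. The edge relation is definable from an ordinal in some $L_\gamma$ with $\lambda<\gamma<\lambda^+$. So Fact~\ref{machine}(3) gives a frame $F_Y=(\sigma_Y,p_Y)$ with $\lambda<\sigma_Y<\lambda^+$ and a term $\tau_Y$ such that, in $F_Y$, the value $\tau_Y(p_Y,a,b)$ is $1$ on edges and $0$ on non-edges. Put
$$\A_Y=(L_{\lambda^+},\in,\ \sigma\mapsto M^\sigma,\ m\mapsto R_m,\ \lambda,\ Y,\ F_Y).$$
This structure has definable Skolem functions, and the notions of Section~\ref{frames} are definable in it.

Let $D=(I,J,<,E)$ be the Fra\"\i ss\'e limit of the finite bipartite graphs with a linear order on each side. We regard $E$ as a map $I\times J\to\{0,1\}$, and we call the members of $I$ \emph{rows} and those of $J$ \emph{columns}.

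\begin{defn}
An \emph{array} is a model $N\equiv\A_Y$ that is the Skolem hull of vertices $a_i$ $(i\in I)$ and $b_j$ $(j\in J)$ such that:
\begin{enumerate}
\item the type of a tuple of generators depends only on the quantifier-free type of its indices in $D$;
\item $a_i$ and $b_j$ are adjacent if and only if $E(i,j)=1$;
\item the hull of any $1000$ generators is well-founded.
\end{enumerate}
\end{defn}

We will prove that there are no arrays. Until then, fix an array $N$, and understand ordinals and frames in the sense of $N$. Integers, terms and finite sets that lie in a well-founded elementary submodel are standard.

The group $\operatorname{Aut}(D)$ acts on $N$. For finite $\pi\subseteq D$, an element is \emph{$\pi$-invariant} if it is fixed by the pointwise stabilizer of $\pi$. Two tuples of indices are \emph{conjugate over $\pi$} if they lie in the same orbit of this stabilizer. A function from an orbit of $\operatorname{Aut}(D)$ into $N$ is \emph{equivariant} if it commutes with the action.

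\begin{lemma}\label{meet}
An element that is both $\pi_1$-invariant and $\pi_2$-invariant is $(\pi_1\cap\pi_2)$-invariant.
\end{lemma}

\begin{proof}
Call the element $c$. It suffices to remove one index $x\in\pi_1\setminus\pi_2$ from $\pi_1$. Let $\pi=\pi_1\setminus\{x\}$, and put $f(gx)=gc$ for $g$ fixing $\pi$. Then $f$ is constant on the conjugates of $x$ over $\pi\cup\pi_2$. Any two conjugates of $x$ over $\pi$ can be moved simultaneously into this set by an automorphism fixing $\pi$. So $f$ is constant.
\end{proof}

For the rest of this section, fix $\pi$ and a well-founded $H\prec N$ containing the objects named. ``Invariant'' means $\pi$-invariant and in $H$. If an ordinal $\delta\in H$ is at most some invariant ordinal, let $\delta^*$ be the least such ordinal. Either $\delta^*=\delta$, or $\delta^*$ is a limit and every smaller invariant ordinal is below $\delta$.

\begin{lemma}\label{inv}
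Let $f$ be a partial function of an ordinal, definable from invariant elements.
\begin{enumerate}
\item If $f$ is steady and defined at $\delta^*$, then it is constant on an interval with invariant endpoints that contains $\delta$ and $\delta^*$.
\item If $f$ is non-increasing and its values are finite sets of ordinals, then all its values are invariant.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take the least $\delta_0$ such that $f$ is constant on $[\delta_0,\delta^*]$. For (2), the range of $f$ is an invariant finite set of standard size, and it is linearly ordered.
\end{proof}

Let $F$ be an invariant frame, let $\delta\le\lambda$, and let $U\le_\delta F$. Follow the walk from $F$ to $U$ until the first $n$ at which it stops or $e_n$ is not invariant. By induction, using Lemmas~\ref{steady}(2) and~\ref{inv}(1), the frame $F_n=(\sigma,p)$ is invariant. Put
$$(\hat e,q)=\begin{cases}(\sigma,\ \std_\delta(F_n))&\text{if the walk stops at $n$;}\\
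(e_n+1,\ \std_\delta(F_n\rs e_n))&\text{otherwise.}\end{cases}$$
We call $\Gamma=(\sigma,q)$ the \emph{trunk} and $K=\Gamma\rs\hat e$ the \emph{core} of the walk over $\pi$. The next lemma says that the core does not depend on where the walk begins.

\begin{lemma}\label{merge}
The trunk $\Gamma$ is invariant, and $K[\delta]=(F_n\rs\hat e)[\delta]$.

Suppose $F'\ge_\delta U$ is another invariant frame, and use primes for the data of its walk. Then the same one of the two cases occurs for both walks. Moreover, there are invariant $\delta^*\ge\delta$, $s\ge\hat e$ and $s'\ge\hat e'$ with $\Gamma\rs s\equiv_{\delta^*}\Gamma'\rs s'$. In the second case the isomorphism sends $e_n$ to $e'_{n'}$. In particular $K\equiv_{\delta^*}K'$.
\end{lemma}

\begin{proof}
Let $s=\sigma$ in the first case and $s=e_n^*$ in the second, and put $G=F_n\rs s$. The parameter of $G$ and the set $q^*=\std_{\delta^*}(G)$ generate each other in $M^s$ over $\delta^*$. The least computations witnessing this are invariant. So they use only generators below $\delta$, and in the second case they take place below $e_n$. Hence $q^*$ is a candidate in the definition of $q$. Conversely, any candidate for $q$ generates the parameter of $G$, and so is a candidate for $q^*$. Thus $q=q^*$, and the first assertion follows.

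Define $s'$ and $G'$ in the same way. Comparisons between invariant frames agree at $\delta$ and $\delta^*$, by Lemma~\ref{inv}(1). Suppose $G<_{\delta^*}G'$. Then $U\le_\delta G<_\delta G'$, so the second case occurs for $F'$ and $s'$ is a limit. The least $r$ with $G<_{\delta^*}G'\rs r$ is invariant, and it is a successor by Lemma~\ref{succ}. So $r<e'_{n'}$. This gives the contradiction
$$U\le_\delta G<_\delta G'\rs r\le_\delta F'_{n'}\rs e'_{n'}\le_\delta U.$$
By symmetry $G\approx_{\delta^*}G'$, and therefore $(s,q)\equiv_{\delta^*}(s',q')$. The first case occurs exactly when $G\approx_\delta U$, so the cases agree. In the second case, $e_n$ is the unique $e\in(\Gamma\rs s)[\delta]$ with $\Gamma\rs e\le_\delta U<_\delta\Gamma\rs(e+1)$, and the isomorphism preserves this property.
\end{proof}

We will apply this lemma to frames that are invariant over different sets $\pi$ and $\pi'$, by working over $\pi\cup\pi'$. In each such application, the entries of the two walks are invariant over $\pi\cup x$ and $\pi'\cup x$ respectively, for a set $x$ disjoint from $\pi\cup\pi'$. By Lemma~\ref{meet}, passing to $\pi\cup\pi'$ then changes neither the trunks nor the cores.

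\section{Codings}

In this section we carry out the descent. Fix disjoint sets $I_0,I_1$ of four rows each and $J_0,J_1$ of four columns each, such that $E=1$ on $I_r\times J_s$ if $r=s$, and $E=0$ there otherwise. Let $S$ be the union of these four \emph{groups}, and let $H_S$ be the hull of the corresponding sixteen generators. A member of $S$ is \emph{inner} if it is neither first nor last in its group. The situation is unchanged if we reverse the order of the rows or of the columns, and we do so when convenient.

\begin{defn}
A \emph{column coding} consists of the following data:
\begin{itemize}
\item a value $\varepsilon\in\{0,1\}$, where $i$ and $j$ are called \emph{linked} if $E(i,j)=\varepsilon$;
\item one of the two orbits of pairs of distinct rows, whose members are called \emph{admissible};
\item a term $\tau$;
\item equivariant functions giving a finite sequence $\xi(j)$ from $\lambda$ for each column, a frame $T(i,j)$ for each linked pair, and a frame $X(i,i')$ for each admissible pair.
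\end{itemize}
Writing $m(j)=\max(\xi(j)\cup\{1\})$, we require:
\begin{enumerate}
\item[(C1)] If $(i,j)$ is linked and $(i,i')$ is admissible, there is $s$ above the parameter of $X(i,i')$ such that $T(i,j)\equiv_{m(k)+1}X(i,i')\rs s$ for all columns $k$.
\item[(C2)] For all $i$ and $j$ there is $j_1$ linked to $i$ such that $\tau(p,\xi(j))=E(i,j)$ holds in $T(i,j_1)$, where $p$ is the parameter of that frame.
\item[(C3)] $H_S$ contains $\xi(j)$ for each column $j\in S$, the frame $T(i,j)$ for each linked pair in $S$ with $j$ inner, and the frame $X(i,i')$ for some admissible pair from each $I_r$.
\end{enumerate}
A \emph{row coding} is defined by interchanging rows and columns.
\end{defn}

Thus $X(i,i')$ computes row $i$ of the matrix from the codes $\xi(j)$, and the $T(i,j)$ are pieces of it that do not depend on $i'$. In (C2), equivariance lets us take $j_1$ equal to $j$ or as close to $j$ as we wish.

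By (C3) and equivariance, each value of $\xi$, $T$ or $X$ lies in the hull of sixteen generators. Every use of the preceding section below involves fewer than twenty such values, so the required hull $H$ is always well-founded.

\begin{prop}\label{descent}
Given a column coding, there is either a column coding with $m'(j)<m(j)$ for all $j$, or a row coding with $m'(i)<m(j)$ for all $i$ and $j$.
\end{prop}

\begin{proof}
By (C1) and (C2), $\tau(p,\xi(j))=E(i,j)$ holds in $X(i,i')$ for every $j$, where $p$ is the parameter of $X(i,i')$. So $\xi$ is not constant, and $m(j)>1$. If $m$ is constant, delete the entries equal to $m$ from $\xi$ and append $m$ to all the parameters. This gives the required coding.

We may therefore assume that $m$ is strictly increasing. Then $m(k)>\omega$, and $R_{m(k)}$ is defined. The triples $(i,j,k)$ with $j<k$ both linked to $i$ form one orbit, so there are two cases.

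\medskip\noindent
\textbf{Case 1.} $R_{m(k)}<_{m(k)}T(i,j)$ for these triples.
\smallskip

Let $(i,i')$ be admissible and let $k$ be linked to both rows. Consider the walk from $X(i,i')$ to $R_{m(k)}$ at level $m(k)$, over $\{i,i'\}$. Let $K(i,i',k)$ be its core. The parameter $q(i,i')$ of the core does not depend on $k$. By Lemma~\ref{merge}, the collapse $K(i,i',k)^{m(k)}$ depends only on $k$. By Lemma~\ref{ref}, we can read off from this collapse a term $\rho$ and a finite set $\eta(k)\subseteq m(k)$ such that
\begin{equation}\label{decode}
\rho(q(i,i'),\eta(k))=m(k)\quad\text{in }K(i,i',k).
\end{equation}
The function $\eta$ is equivariant, and $\eta(k)\in H_S$ for $k\in S$ by (C3).

Take $j<k$ linked to $i$ and $i'$, and let $s$ be as in (C1). Since $R_{m(k)}<_{m(k)}X(i,i')\rs s$, the core has length at most $s$ and $q(i,i')\subseteq(X(i,i')\rs s)[m(k)]$. Let $v$ be the least finite set with $q(i,i')\subseteq(X(i,i')\rs s)[v]$. It is non-increasing as a function of $s$, so it is $\{i,i'\}$-invariant by Lemma~\ref{inv}(2). It can also be computed from the corresponding walk from $T(i,j)$, so it is definable from $T(i,j)$ and $m(k)$. By Lemma~\ref{meet}, $v=v(i)$ depends only on $i$. Since $k$ can be taken arbitrarily early, $v(i)\subseteq m(k)$ for every column $k$. Taking $j$ inner and $k$ last in a group shows that $v(i)\in H_S$ for $i\in S$.

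Append $v(i)$ to the parameters of $T(i,j)$ and $X(i,i')$, and replace the entries of $\xi(j)$ that equal $m(j)$ by $\eta(j)$. Conditions (C1) and (C3) persist, and $m$ decreases. For (C2) we must recover $m(j)$ from $\eta(j)$ even when $j$ is not linked to $i$.

Given $i$ and $j$, choose admissible pairs $(i,i')$ and $(h,h')$ with $h,h'$ linked to $j$. The length of $K(h,h',k)$ is monotone in $k$, by equivariance. So there is $k$, linked to all four rows, such that $K(h,h',j)$ is a truncation of $K(h,h',k)$. By \eqref{decode}, the equation $\rho(q(h,h'),\eta(j))=m(j)$ holds in $K(h,h',k)$. Lemma~\ref{merge} gives $K(h,h',k)\equiv_{\delta^*}K(i,i',k)$, where $\delta^*\ge m(k)$ is invariant over the four rows. The conjugates of $k$ over these rows are cofinal, so $\delta^*>m(j)$. Hence
$$\rho(q(i,i'),\eta(j))=m(j)\quad\text{in }K(i,i',k).$$
Now express $q(i,i')$ by terms in the old parameter and $v(i)$. We obtain a fixed term that computes $m(j)$ from the new parameter and $\eta(j)$ in $T(i,j_2)$, for any $j_2<k$ linked to $i$ and $i'$. Substitute this term into $\tau$. Of $j_2$ and the column $j_1$ given by the old (C2), the one with the larger $s$ in (C1) witnesses the new (C2).

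\medskip\noindent
\textbf{Case 2.} $T(i,j)\le_{m(k)}R_{m(k)}$ for these triples.
\smallskip

Call a column \emph{large} if it exceeds the columns indexing the frames under discussion. The conjugates of a large column over those indices are coinitial and cofinal among the large columns. So by Lemma~\ref{inv}(1), each function of Lemma~\ref{steady} has the same value at $m(k)$ for all large $k$. Comparisons and walks with no level indicated are taken at these levels. Order the rows so that $T(i,j)\le T(h,j)$ whenever $i<h$ are linked to $j$.

A \emph{cover} of a linked pair $x$ is a value $F$ of $T$ or $X$ such that $T(x)\le F$ and the set $\pi$ of indices of $F$ is disjoint from $x$. For example, $X(h,h')$ covers $(i,j)$ if $h,h'>i$ are linked to $j$. Let $K(x)$ be the core over $\pi$ of the walk from a cover to $T(x)$. By Lemma~\ref{merge} it is independent of the cover, up to $\equiv_{m(k)}$ for all $k$. We have the following properties, up to the same equivalence.
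\begin{enumerate}
\item[(a)] If $y$ is conjugate to $x$ over $\pi$, then $K(y)$ is a truncation of the trunk of the walk from $F$ to $T(x)$.
\item[(b)] If $T(x)\le T(y)$, then $K(x)$ is a truncation of $K(y)$ with the same parameter.
\end{enumerate}
Indeed, (a) holds because the trunk is invariant. For (b), use a cover $X(h,h')$ over which $x$ and $y$ are conjugate. The two walks have the same last invariant frame, and its entry is monotone in the target.

We can also begin the walk at $R_{m(k)}$. Lemma~\ref{merge}, applied to this frame and a cover $X(h,h')$, gives:
\begin{enumerate}
\item[(c)] If $j<k$ are linked to $i$, then the walk from $R_{m(k)}$ to $T(i,j)$ at level $m(k)$, over $\{k\}$, has core $\equiv_{m(k)}K(i,j)$. Its trunk $\Gamma_k$ depends only on $k$.
\end{enumerate}

We state two claims, and prove them after constructing the row coding.

\medskip\noindent
\textbf{Claim 1.} There are a term $\tau'$ and an equivariant function $w$ such that $w(i)$ is a finite subset of every $m(k)$, and $w(i)\in H_S$ for $i\in S$. Moreover, if $j_1$ witnesses (C2) for $(i,j)$, then
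\begin{equation}\label{value}
\tau'(q,\xi(j),w(i))=E(i,j)
\end{equation}
holds in $K(i,j_1)$, where $q$ is the parameter of that frame.

\medskip\noindent
\textbf{Claim 2.} If $i\in S$ is inner, there is a frame in $H_S$ of which every $K(i,j_1)$ is, up to equivalence, a truncation with the same parameter.
\medskip

Given $i$ and $j$, let $(d,q)$ be the shortest truncation of $K(i,j_1)$ in which \eqref{value} holds. Put
$$\xi'(i)=w(i),\qquad T'(j,i)=(d,\ q^\frown\xi(j))^{m(j)}.$$
By (b), this is independent of the choices made. For $j<k$, let $X'(j,k)$ be $\Gamma_k$ with $\xi(j)$ appended to its parameter. Clearly $m'(i)<m(j)$.

For fixed $j$, property (b) lets us compare the lengths $d$ belonging to different rows, which gives a linear preorder on the rows. Choose $\varepsilon'$ so that the rows $h$ with $E(h,j)=\varepsilon'$ are cofinal in it. By equivariance the same choice serves for every $j$. Then \eqref{value} gives (C2) for the new data.

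For (C1), let $i$ be any row and let $j<k$. Take the witness $j_1$ below $k$, and choose $h>i$ linked to $j_1$ and $k$. By (b) and (c), $K(i,j_1)$ is a truncation of $K(h,j_1)$, which is $\equiv_{m(k)}$ to a truncation of $\Gamma_k$. So $T'(j,i)$ is $\equiv_{m(j)}$ to a truncation of $X'(j,k)$, as required.

For (C3), we have $w(i)\in H_S$ for $i\in S$. If $k$ is last in its group, then $\Gamma_k\in H_S$, since (c) can be applied with an inner column. Finally, if $i$ is inner and $j\in S$, then $T'(j,i)$ is definable from $\xi(j)$, $w(i)$ and the frame of Claim~2. Thus we have a row coding, and it remains to prove the claims.

\medskip\noindent
\emph{Proof of Claim 1.} Fix a linked pair $(i,j)$, an admissible pair $(i,i')$, and a cover $W=X(h,h')$ of $(i,j)$. Put $\pi'=\{h,h',i,i'\}$, $X=X(i,i')$ and $T=T(i,j)$, and let $\delta=m(k)$ for some $k>j$. Let $K$ be the core over $\{h,h'\}$ of the walk from $W$ to $T$. Continue that walk to the first $l$ at which it stops or $e_l$ is not $\pi'$-invariant, and let $Q$ be $F_l$ or $F_l\rs e_l$ accordingly. Then $Q[\delta]\subseteq K[\delta]$. We show that $Q\approx_\delta T$, and that the image $\tilde p$ in $Q[\delta]$ of the parameter of $T$ is $\pi'$-invariant.

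Let $e'$ be the first entry of the walk from $X$ to $T$, or the length of $X$ if that walk stops at once. With $s$ as in (C1), we have $s\le e'$ and $(X\rs e')[\delta]=(X\rs s)[\delta]$, because any enlargement of the hull would increase its order type. Thus $T\equiv_\delta X\rs e'$.

If $e'$ is $\pi'$-invariant, then $T^\delta$ is $(\pi'\cup\{k\})$-invariant. So are the whole walk from $W$ and the image of the parameter of $T$ in its last frame. These do not depend on $k$, so they are $\pi'$-invariant by Lemma~\ref{meet}. Hence $Q$ is the last frame, and both assertions hold. If $e'$ is not $\pi'$-invariant, apply Lemma~\ref{merge} to $X$ and $W$ over $\pi'$. It gives a $\pi'$-invariant isomorphism that carries $(X\rs e')[\delta]$ onto $Q[\delta]$. This isomorphism sends the parameter of $X$ to $\tilde p$, so again both assertions hold.

Let $w$ be the least finite set with $\tilde p\subseteq K[w]$. Since $K$ is a truncation of a $\pi'$-invariant frame, Lemma~\ref{inv}(2) shows that $w$ is $\pi'$-invariant. On the other hand, $Q$ is reached by a standard number of steps inside $K[\delta]$. So $w$ is definable from $K^\delta$ and $T^\delta$, which depend only on $i,j,k$. By Lemma~\ref{meet}, $w=w(i)$ depends only on $i$. It is contained in $m(k)$, and $k$ can be taken arbitrarily early. For $i\in S$, take $j$ inner and $k$ last in the group linked to $i$. Then $K^\delta\in H_S$ by (c), so $w(i)\in H_S$.

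Express $\tilde p$ by terms in $q$ and $w(i)$, and substitute these into $\tau$ to obtain $\tau'$. By equivariance the same terms serve for all linked pairs. The isomorphism $T[\delta]\to Q[\delta]$ fixes the ordinals below $\delta$, and $k$ may be arbitrarily late. So it transforms each equation of (C2) into \eqref{value}.

\medskip\noindent
\emph{Proof of Claim 2.} Say $i\in I_r$, and let $j_2,j_3$ be the inner columns of the group linked to $I_r$. We find a linked pair $x\in I_r\times\{j_2,j_3\}$ and a cover $F\in H_S$ of $x$, with indices $\pi\subseteq I_r\cup\{j_2,j_3\}$, such that each $T(i,j_1)$ is $\le T(y)$ for some conjugate $y$ of $x$ over $\pi$. The last column of the group is then large, so the trunk of the walk from $F$ to $T(x)$ is in $H_S$. By (a) and (b) it is the required frame.

Suppose first that $T(i_1,k_1)\le T(i_2,k_2)$ whenever $i_1<i_2$ are both linked to $k_1$ and $k_2$. Let $h$ be the last row of $I_r$, and take $F=T(h,j_2)$ and $x=(i,j_3)$. Given $j_1$, choose a conjugate $y=(i_2,k_2)$ of $x$ with $i<i_2<h$, with $i_2$ linked to $j_1$, and with $k_2$ linked to $i$. Then $T(i,j_1)\le T(y)$.

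Otherwise we have the following property. If distinct rows $i_1,i_2$ are linked to $k_1$, then $T(i_1,k_1)\le T(i_2,k_2)$ for all $k_2$ that are linked to both rows and lie on a suitable side of $k_1$. For $i_1>i_2$ this follows by equivariance from the failure of the first alternative. For $i_1<i_2$, use $T(i_1,k_1)\le T(i_2,k_1)$ and the monotonicity of $T(i_2,\cdot)$.

Take $F=X(h,h')\in H_S$ with $h,h'\in I_r$, and take $x=(h'',j_2)$ for a third row $h''\in I_r$. By the property, $T(x)\le T(h,k_2)\le F$ for some $k_2$, so $F$ covers $x$. Given $j_1$, choose a conjugate $i_2\ne i$ of $h''$ that is linked to $j_1$. Then choose $k_2$ on the suitable side of $j_1$, linked to $i,i_2,h$ and $h'$. The pair $y=(i_2,k_2)$ is as required.
\end{proof}

\begin{theorem}\label{noarray}
There is no array.
\end{theorem}

\begin{proof}
An array has a column coding, given by $\xi(j)=\langle b_j\rangle$, $\tau=\tau_Y$ and $T(i,j)=X(i,i')=(\sigma_Y,p_Y{}^\frown\langle a_i\rangle)$. Proposition~\ref{descent} is symmetric in rows and columns, so it can be applied repeatedly. Fix a row $i$ and a column $j$ of $S$, and attach to each coding the ordinal $m(j)$ or $m(i)$, as appropriate. By (C3), these ordinals form an infinite descending sequence in the well-founded model $H_S$.
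\end{proof}

\section{Colorings of graphs}

It remains to turn Theorem~\ref{noarray} into a coloring. Fix a finite ordered graph $A$ into which every ordered graph with at most $1000$ vertices embeds. All embeddings are induced. Let $Y$ be a graph, and let $c$ color the graph embeddings of $A$ into $Y$. A finite ordered graph $B$ \emph{occurs in color $t$} if there is a graph embedding $f:B\to Y$ such that $c(f\circ g)=t$ for every order-preserving embedding $g:A\to B$. No order on $Y$ is involved, so our results apply however $Y$ is ordered.

\begin{theorem}\label{main}
Assume that $V=L$ and there is no inaccessible cardinal. There are finite ordered graphs $B_t$ $(t<\omega_1)$ such that, for every graph $Y$, the embeddings of $A$ into $Y$ can be colored by $\omega_1$ so that no $B_t$ occurs in color $t$.
\end{theorem}

\begin{proof}
Color an embedding by its complete type, as a tuple, in $\A_Y$. These structures have a common countable language and CH holds, so at most $\aleph_1$ colors are used over all $Y$. Suppose some color $t$ has no suitable $B_t$. Then every finite ordered graph occurs in color $t$ in some graph.

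Fix $Y$ such that $\A_Y$ realizes $t$. By compactness, some model of its theory contains a family indexed by the countable random ordered graph in which every copy of $A$ realizes $t$. By the Ne\v set\v ril--R\"odl theorem and compactness, the family may be taken to be indiscernible; see \cite[\S4]{LS} or \cite{Scow} for this standard step. Any $1000$ indices lie in a copy of $A$. So their hull embeds into $\A_Y$ and is well-founded. Now embed $D$ in the random ordered graph, with the rows before the columns and no edges inside either side. The hull of the corresponding elements is an array, contrary to Theorem~\ref{noarray}.
\end{proof}

If ZFC is consistent, so is the hypothesis of the theorem: pass to $L$ and cut off at the first inaccessible, if there is one.

\begin{cor}\label{collapse}
Suppose that $L$ has no inaccessible cardinal and that $G\subseteq\operatorname{Col}(\omega,\omega_1^L)$ is generic over $L$. Then the conclusion of Theorem~\ref{main} holds in $L[G]$ with $\omega$ in place of $\omega_1$.
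\end{cor}

\begin{proof}
Let $Y\in L[G]$ be a graph on an ordinal, and fix a name for it. For each condition $p$, let $Y_p\in L$ consist of the pairs that $p$ forces to be edges, and let $c_p$ be its coloring from the theorem. Given an embedding $f:A\to Y$, take the shortest $p\in G$ that decides all pairs in its range, and give $f$ the color $(p,c_p(f))$. There are countably many colors in $L[G]$.

Extend $B_t$ to a finite ordered graph $B'_t$ in which every pair of vertices of $B_t$ lies in a copy of $A$. An occurrence of $B'_t$ in color $(p,t)$ would restrict to an occurrence of $B_t$ in $Y_p$ in color $t$.
\end{proof}

In the remaining statements, either $\kappa=\omega_1$ and we are in the model of Theorem~\ref{main}, or $\kappa=\omega$ and we are in the model of Corollary~\ref{collapse}.

\begin{cor}\label{ER}
There is a universal sentence $\psi$ of $L_{\kappa^+,\omega}$ such that every ordered graph expands to a model of $\psi$, but no model of $\psi$ contains a quantifier-free indiscernible copy of the random ordered graph. In particular, the ordered graphs are not an Erd\H os--Rado class.
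\end{cor}

\begin{proof}
Add a predicate for each color. Let $\psi$ say that each increasing copy of $A$ has exactly one color, and that no increasing copy of $B_t$ has color $t$ throughout. In an indiscernible copy of the random ordered graph, all copies of $A$ would have the same color $t$. This is impossible, since that graph contains $B_t$.

If the ordered graphs were an Erd\H os--Rado class, then from models of $\psi$ on sufficiently big ordered graphs we would obtain a blueprint that omits the types forbidden by $\psi$. Its model over the random ordered graph would contain such a copy.
\end{proof}

Together with \cite{Sh289}, this shows that ZFC does not decide whether the ordered graphs form an Erd\H os--Rado class.

\begin{cor}\label{Rado}
In every graph, the induced subgraphs isomorphic to $A$ can be colored with $\kappa$ colors so that no induced copy of the countable random graph is monochromatic.
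\end{cor}

\begin{proof}
Color a subgraph by the finite set of colors of the embeddings of $A$ onto it. In a monochromatic copy of the random graph, the embeddings of $A$ would take only finitely many colors $t_1,\dots,t_r$. Choose a finite ordered graph $B$ containing $B_{t_1},\dots,B_{t_r}$. By the Ne\v set\v ril--R\"odl theorem, $B$ occurs in one of these colors, which is a contradiction.
\end{proof}

\end{document}
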